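\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\CH}{\textsf{CH}}
\newcommand{\GCH}{\textsf{GCH}}
\newcommand{\MA}{\textsf{MA}}
\newcommand{\Part}{\mathsf{Part}}
\newcommand{\Pow}{\mathcal{P}}
\begin{document}

\title{Nowhere dense \textsf{P}-sets after adding many Cohen or random reals\thanks{\textit{keywords:} \textsf{P}-sets, tall \textsf{P}-ideals, Cohen forcing, random forcing, Kurepa families. \newline\textit{AMS Classification:} 03E35, 54A35, 03E05, 03E55.}}
\author{Claude}
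\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dow and Guzm\'{a}n proved that $\omega^{\ast}$ is not covered by nowhere dense \textsf{P}-sets after adding fewer than $\aleph_{\omega}$ Cohen reals to a model of \CH. We extend this to any number of Cohen reals when the ground model has cofinal Kurepa families (for instance, when $0^{\sharp}$ does not exist). Starting from a supercompact cardinal, we build a model of \GCH\ over which their bound $\aleph_{\omega}$ is exact. We also show that $\omega^{\ast}$ is covered by nowhere dense \textsf{P}-sets after adding at least $\omega_{2}$ random reals to any model, and in a model of Martin's Axiom obtained from a weakly compact cardinal.
\end{abstract}

\section{Introduction}

A closed subset $P$ of a topological space is a \textsf{P}\emph{-set} if every $G_{\delta}$ set containing $P$ is a neighborhood of $P$. Kunen, van Mill and Mills \cite{KvMM} began the study of the compact spaces that are unions of nowhere dense \textsf{P}-sets. The central test case is $\omega^{\ast}=\beta\omega\setminus\omega$. Its nowhere dense \textsf{P}-sets are exactly the sets $\{\mathcal{U}\in\omega^{\ast}\mid\mathcal{U}\cap\mathcal{I}=\emptyset\}$, where $\mathcal{I}$ is a tall \textsf{P}-ideal.\footnote{The combinatorial terminology is collected in Section \ref{Sec notation}.} So the next two statements say the same thing:

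\begin{enumerate}
\item $\omega^{\ast}$ is not covered by nowhere dense \textsf{P}-sets.

\item Some ultrafilter on $\omega$ has an element in each tall \textsf{P}-ideal.
\end{enumerate}

These statements are independent of \textsf{ZFC}.

\begin{theorem}
[Kunen, van Mill, Mills \cite{KvMM}]Under the Continuum Hypothesis (\CH), $\omega^{\ast}$ is not covered by nowhere dense \textsf{P}-sets. \label{Thm KvMM}
\end{theorem}

\begin{theorem}
[Balcar, Frankiewicz, Mills \cite{BFM}]There is a model of \textsf{ZFC} in which nowhere dense \textsf{P}-sets cover $\omega^{\ast}$.
\end{theorem}

Such a cover also exists under Near Coherence of Filters \cite{Zhu,BFV} and in the Laver model \cite{DowPfilters}. On the other hand, Dow \cite{DowCozero} found a model of Martin's Axiom (\MA) and $\mathfrak{c}=\omega_{2}$ without one. In \cite{DowPfilters} he showed that there is none after adding $\omega_{2}$ Cohen reals to a model of \CH\ $+\ \square_{\omega_{1}}$. To our knowledge, the strongest result on Cohen extensions so far is the following:

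\begin{theorem}
[Dow, Guzm\'{a}n \cite{DG}]Assume \CH\ and let $\kappa<\aleph_{\omega}$. After adding $\kappa$ Cohen reals, $\omega^{\ast}$ is not covered by nowhere dense \textsf{P}-sets. \label{Thm DG}
\end{theorem}

Dow and Guzm\'{a}n asked whether the restriction $\kappa<\aleph_{\omega}$ can be dropped, and whether the theorem holds for random reals. They also recalled from \cite{DowCozero} the question of whether a cover is consistent with $\MA+\lnot\CH$. We answer these three questions. The first is settled by the next two theorems.

\begin{theorem}
Assume \CH\ and that there is a cofinal Kurepa family on $\kappa$. After adding $\kappa$ Cohen reals, $\omega^{\ast}$ is not covered by nowhere dense \textsf{P}-sets. In particular, if \CH\ holds and $0^{\sharp}$ does not exist, the conclusion holds for every $\kappa$. \label{Main positive}
\end{theorem}

Cofinal Kurepa families exist in \textsf{ZFC} on all infinite cardinals below $\aleph_{\omega}$, so this includes Theorem \ref{Thm DG}. From $\aleph_{\omega}$ on, some extra hypothesis is unavoidable:

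\begin{theorem}
If the existence of a supercompact cardinal is consistent, then so is \GCH\ together with the following statement: for every $\kappa\geq\aleph_{\omega}$, after adding $\kappa$ Cohen reals, $\omega^{\ast}$ is covered by nowhere dense \textsf{P}-sets. \label{Main negative}
\end{theorem}

Thus the unrestricted form of Theorem \ref{Thm DG} is independent of \textsf{ZFC} $+$ \GCH, and $\aleph_{\omega}$ is the optimal bound. By Theorem \ref{Main positive}, Theorem \ref{Main negative} cannot be proved without large cardinals. For random reals the answer is negative outright:

\begin{theorem}
After adding at least $\omega_{2}$ random reals to any model of \textsf{ZFC}, $\omega^{\ast}$ is the union of $\omega_{2}$ nowhere dense \textsf{P}-sets. \label{Main random}
\end{theorem}

\begin{theorem}
If the existence of a weakly compact cardinal is consistent, then it is consistent with $\MA+\lnot\CH$ that $\omega^{\ast}$ is covered by nowhere dense \textsf{P}-sets. \label{Main MA}
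\end{theorem}

The proof of Theorem \ref{Main positive} keeps the plan of \cite{DowPfilters} and \cite{DG}: a countable ordinal is attached to each ideal, and names are moved into elementary submodels by permuting coordinates. The new ingredient is a rank function on a Kurepa family, which replaces the induction on $l$ for $\kappa=\omega_{l}$ in \cite{DG}. Consequences of square principles have been used to pass $\aleph_{\omega}$ in other problems about Cohen extensions, by Fuchino and Soukup \cite{FS} for the weak Freese--Nation property and by Brian and Dow \cite{BD} for automorphisms of $\Pow(\omega)/\mathrm{fin}$. The closest precedent for Theorem \ref{Main negative} is due to Fuchino, Geschke, Shelah and Soukup \cite{FGSS}, who showed from large cardinals that $\Pow(\omega)$ may lose the weak Freese--Nation property when $\aleph_{\omega}$ Cohen reals are added to a model of \GCH. The idea of reflecting $\kappa^{+\omega}$ below a supercompact $\kappa$ and then collapsing the reflected cardinal to $\omega$ comes from Hajnal, Juh\'{a}sz and Shelah \cite{HJS}; see also Eskew and Hayut \cite{EH}. We carry out this collapse with a tree forcing chosen to preserve a partition property.

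Sections \ref{Sec notation} and \ref{Sec forcing} contain the preliminaries. The rank function is studied in Section \ref{Sec Kurepa} and applied in Section \ref{Sec positive} to prove Theorem \ref{Main positive}. In Section \ref{Sec partition} we obtain the partition property, and in Section \ref{Sec negative} we deduce Theorem \ref{Main negative} from it. Sections \ref{Sec random} and \ref{Sec MA} prove Theorems \ref{Main random} and \ref{Main MA}, and can be read right after the preliminaries. The last section lists some problems that remain.

\section{Notation \label{Sec notation}}

Filters on $\omega$ are proper and contain the cofinite sets. Ideals on $\omega$ contain the finite sets, and it is convenient to count $\Pow(\omega)$ as an ideal. The dual ideal of a filter $\mathcal{F}$ is $\mathcal{F}^{\ast}$. We write $A\subseteq^{\ast}B$ if $A\setminus B$ is finite. A \emph{pseudounion} of a family of sets is a $\subseteq^{\ast}$-upper bound for it, and a \emph{pseudointersection} is a $\subseteq^{\ast}$-lower bound. A family is \emph{centered} if its finite subfamilies have infinite intersection. A preorder is \emph{$\sigma$-directed} if each of its countable subsets has an upper bound. ``Almost all'' means ``all but finitely many''.

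\begin{definition}
Let $\mathcal{I}$ be an ideal and $\mathcal{F}$ a filter on $\omega$.

\begin{enumerate}
\item $\mathcal{I}$ is a \textsf{P}\emph{-ideal} if $(\mathcal{I},\subseteq^{\ast})$ is $\sigma$-directed, and $\mathcal{F}$ is a \textsf{P}\emph{-filter} if $\mathcal{F}^{\ast}$ is a \textsf{P}-ideal.

\item $\mathcal{I}$ is \emph{tall} if each infinite subset of $\omega$ has an infinite subset in $\mathcal{I}$.

\item $\mathcal{F}$ is \emph{elusive} if it meets every tall \textsf{P}-ideal.

\item An \emph{increasing tower} is a well-ordered $\subseteq^{\ast}$-increasing sequence that generates a proper tall ideal.
\end{enumerate}
\end{definition}

So $\omega^{\ast}$ is covered by nowhere dense \textsf{P}-sets if and only if there is no elusive ultrafilter. The ideal generated by an increasing tower is a \textsf{P}-ideal. We record two standard lemmas.

\begin{lemma}
\label{Lem basic}
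\begin{enumerate}
\item If $A_{n}\subseteq^{\ast}B_{k}$ for all $n,k\in\omega$, there is $C$ with $A_{n}\subseteq^{\ast}C\subseteq^{\ast}B_{k}$ for all $n,k$.

\item Given countably many infinite sets, every tall \textsf{P}-ideal has an element that meets each of them in an infinite set.

\item A countable intersection of tall \textsf{P}-ideals is a tall \textsf{P}-ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $C=\bigcup_{n}(A_{n}\cap B_{0}\cap\dots\cap B_{n})$. For (2), take a pseudounion of witnesses to tallness. For (3), let $\mathcal{I}=\bigcap_{k}\mathcal{I}_{k}$. Any infinite set contains a decreasing sequence of infinite sets $A_{k}\in\mathcal{I}_{k}$, and their pseudointersections are in $\mathcal{I}$. A countable subset of $\mathcal{I}$ has a pseudounion $B_{k}$ in each $\mathcal{I}_{k}$, and (1) gives one in $\mathcal{I}$.
\end{proof}

\begin{lemma}
Let $\mathbb{Q}$ be a ccc forcing and $(J,\leq)$ a $\sigma$-directed preorder. \label{Lem ccc}

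\begin{enumerate}
\item $\mathbb{Q}$ forces that $J$ is $\sigma$-directed.

\item Suppose $\Vdash\varphi(i)\rightarrow\varphi(j)$ whenever $i\leq j$. If $p\Vdash\exists j\in J\,\varphi(j)$, then there is $j\in J$ such that $p\Vdash\varphi(j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A name for an element of $J$ has only countably many possible values. Take upper bounds in the ground model.
\end{proof}

\section{Review on Cohen and random forcing \label{Sec forcing}}

The facts in this section can be found in \cite{KunenCR} and \cite{BJ}. For an infinite set $I$, identify $\Pow(I)$ with $2^{I}$. The algebra of Baire subsets of $2^{I}$ modulo meager sets is $\mathbb{C}(I)$, and the same algebra modulo null sets is $\mathbb{B}(I)$. The letter $\mathbb{P}$ stands for either $\mathbb{C}$ or $\mathbb{B}$, and $\dot{g}$ names the generic subset of $I$. Both forcings are ccc. If $E$ is countably infinite and disjoint from $I$, then $\mathbb{P}(I\cup E)$ is equivalent to forcing with $\mathbb{P}(I)$ and then with the $\mathbb{P}(\omega)$ of the extension. After forcing with $\mathbb{C}(I)$, the ground model elements of $\omega^{\omega}$ form a nonmeager set.

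A \emph{Baire name over} $I$ is a function $a:\Pow(I)\longrightarrow\Pow(\omega)$ of the form $a(g)=\Phi(g\cap A)$, where $A\subseteq I$ is countable and $\Phi$ is Borel. We call $A$ a \emph{support} of $a$, and we identify $a$ with the name $a(\dot{g})$. Every name for a subset of $\omega$ is forced to be equal to a Baire name. Boolean operations on Baire names are taken pointwise, and a Baire name over $I$ is also regarded as one over any larger set.

A Baire name $a$ is forced to be infinite exactly when $a(g)$ is infinite for all $g$ outside a meager (respectively, null) set. Consequently, if $\pi$ is a permutation of $I$ and
\[
a^{\pi}(g)=a(\pi[g]),
\]
then $a$ is forced to be infinite if and only if $a^{\pi}$ is. Moreover, $a^{\pi}=a$ whenever $\pi$ is the identity on a support of $a$.

An ideal is \emph{$\mathbb{P}$-indestructible} if it generates a tall ideal after forcing with $\mathbb{P}(\omega)$. The next fact is well known.

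\begin{lemma}
Every tall \textsf{P}-ideal is $\mathbb{C}$-indestructible. \label{Lem Cohen indestructible}
\end{lemma}

\begin{proof}
Let $\dot{x}$ be forced to be an infinite subset of $\omega$. For $p$ in a countable dense subset of $\mathbb{C}(\omega)$, the set $x_{p}=\{n\mid p\nVdash n\notin\dot{x}\}$ is infinite. By Lemma \ref{Lem basic}, some $B$ in the ideal meets each $x_{p}$ in an infinite set. Then $B\cap\dot{x}$ is forced to be infinite.
\end{proof}

\section{On cofinal Kurepa families \label{Sec Kurepa}}

\begin{definition}
A family $\mathcal{K}\subseteq[\kappa]^{\leq\omega}$ is a \emph{cofinal Kurepa family on} $\kappa$ if for every countable $X\subseteq\kappa$:

\begin{enumerate}
\item $X$ is contained in an element of $\mathcal{K}$.

\item $\{A\cap X\mid A\in\mathcal{K}\}$ is countable.
\end{enumerate}
\end{definition}

The following existence theorem is in Section 7.6 of \cite{Walks}; see also \cite{Brian}.

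\begin{theorem}
[Todorcevic]There is a cofinal Kurepa family on $\omega_{n}$ for each $n\in\omega$. If $\square_{\lambda}$ and $\lambda^{\aleph_{0}}=\lambda^{+}$ hold for every singular cardinal $\lambda$ of countable cofinality, then there is one on every infinite cardinal. \label{Thm Todorcevic}
\end{theorem}

For the rest of this section and in the next one, $\mathcal{K}$ is a cofinal Kurepa family on $\kappa$. We may assume that $\mathcal{K}$ is closed under finite unions, intersections and differences, because $A\mapsto A\cap X$ commutes with these operations and the closure of a countable family under them is countable. Note that each element of $\mathcal{K}$ has only countably many subsets in $\mathcal{K}$.

Fix a well-order $\lhd$ of $\mathcal{K}$. For $A\in\mathcal{K}$, let $\widehat{A}$ be the $\lhd$-least element of $\mathcal{K}$ that contains $A$. By recursion on the position of $\widehat{A}$, define the \emph{rank} of $A$ as
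\[
r(A)=\sup\{r(B)+1\mid B\in\mathcal{K},\ B\subseteq A\text{ and }\widehat{B}\lhd\widehat{A}\}.
\]
The supremum is over a countable set, so $r(A)<\omega_{1}$ by induction.

\begin{lemma}
If $B\subseteq A$ are in $\mathcal{K}$, then $r(B)\leq r(A)$. If the ranks are equal, then $A\subseteq\widehat{B}$. \label{Lem rank}
\end{lemma}

\begin{proof}
Since $B\subseteq\widehat{A}$, either $\widehat{B}\lhd\widehat{A}$ or $\widehat{B}=\widehat{A}$. In the first case $r(B)<r(A)$. In the second case $A\subseteq\widehat{B}$, and every term of the supremum defining $r(B)$ appears in the one defining $r(A)$.
\end{proof}

Let $\theta$ be a large regular cardinal. By a \emph{chain of models} we mean a continuous increasing sequence $\langle M_{i}\mid i<\omega_{1}\rangle$ of countable elementary submodels of $\mathsf{H}(\theta)$ with $\kappa,\mathcal{K},\lhd\in M_{0}$ and $M_{i}\in M_{i+1}$ for all $i$. A countable element of such a model is a subset of it. Hence:
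\begin{equation}
\text{if }A\in\mathcal{K}\cap M_{i},\ B\in\mathcal{K}\text{ and }B\subseteq A,\text{ then }B\in M_{i}. \label{eq down}
\end{equation}
The rank of $A$ limits how often the trace of $A$ on a model can fail to be in that model. No relation between $A$ and the chain is assumed.

\begin{proposition}
Let $\langle M_{i}\mid i<\omega_{1}\rangle$ be a chain of models and $A\in\mathcal{K}$. The set
\[
S(A)=\{i<\omega_{1}\mid A\cap M_{i+1}\notin\mathcal{K}\cap M_{i+1}\}
\]
has order type at most $r(A)$. \label{Prop trace}
\end{proposition}

\begin{proof}
By elementarity, choose $X_{i}\in\mathcal{K}\cap M_{i+1}$ containing $M_{i}\cap\kappa$. Then $X_{i}\subseteq M_{i+1}\cap\kappa\subseteq X_{i+1}$, and the sets $B_{i}=A\cap X_{i}$ form an increasing sequence in $\mathcal{K}$. By Lemma \ref{Lem rank}, the ordinals $r(B_{i})$ are nondecreasing and at most $r(A)$. So the set of all $i$ with $r(B_{i})<r(B_{i+1})$ has order type at most $r(A)$.

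Suppose that $r(B_{i})=r(B_{i+1})$. It suffices to show that $i\notin S(A)$. By (\ref{eq down}) we have $B_{i}\in M_{i+1}$, so $\widehat{B_{i}}\in M_{i+1}$. Lemma \ref{Lem rank} gives $B_{i+1}\subseteq\widehat{B_{i}}$, and (\ref{eq down}) now gives $B_{i+1}\in M_{i+1}$. Therefore
\[
B_{i+1}\subseteq A\cap M_{i+1}\subseteq A\cap X_{i+1}=B_{i+1},
\]
and $A\cap M_{i+1}=B_{i+1}$ belongs to $\mathcal{K}\cap M_{i+1}$.
\end{proof}

\section{No covering in Cohen extensions \label{Sec positive}}

Throughout this section we assume \CH. We first arrange the Baire names over $\kappa$ in $\omega_{1}$ levels. Write $\mathsf{H}(\omega_{1})$ as the union of a continuous increasing sequence $\langle N_{\delta}\mid\delta<\omega_{1}\rangle$ of countable elementary submodels. For each $A\in\mathcal{K}$ fix an injection $e_{A}:A\longrightarrow\omega$, and put
\[
g_{A}=e_{A}[g\cap A],\qquad T_{A}=\{e_{A}\circ e_{C}^{-1}\mid C\in\mathcal{K},\ C\subseteq A\}.
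\]
Since $T_{A}$ is a countable set of partial functions on $\omega$, it is in $\mathsf{H}(\omega_{1})$.

\begin{definition}
For $\delta<\omega_{1}$, let $\mathcal{L}_{\delta}$ be the set of Baire names of the form
\begin{equation}
a(g)=\Phi(g_{A_{1}},\dots,g_{A_{m}}), \label{eq name}
\end{equation}
where $\Phi:\Pow(\omega)^{m}\longrightarrow\Pow(\omega)$ is a Borel function with a code in $N_{\delta}$, and each $A_{k}\in\mathcal{K}$ satisfies $r(A_{k})<\delta$ and $T_{A_{k}}\in N_{\delta}$.
\end{definition}

The sets $\mathcal{L}_{\delta}$ increase with $\delta$, and each is closed under finite intersections. Since $\mathcal{K}$ is cofinal, every Baire name over $\kappa$ is in one of them.

\begin{proposition}
[\CH]Let $\dot{\mathcal{I}}$ be forced by $\mathbb{P}(\kappa)$ to be a $\mathbb{P}$-indestructible \textsf{P}-ideal, and let $J$ be the set of Baire names over $\kappa$ that are forced to be in $\dot{\mathcal{I}}$. There are $\delta<\omega_{1}$ and a countable $J_{0}\subseteq J\cap\mathcal{L}_{\delta}$ with the following property: if $a\in\mathcal{L}_{\delta}$ is forced to be infinite, then there is $b\in J_{0}$ such that $a\cap b$ is forced to be infinite. \label{Prop level}
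\end{proposition}

\begin{proof}
Let $E=\omega\times\omega$, regarded as a set of new coordinates disjoint from $\kappa$. The set $J$ is $\sigma$-directed under forced almost inclusion, and each element of the ideal is the value of a name in $J$. So indestructibility and Lemma \ref{Lem ccc} give:

\begin{enumerate}
\item[$(\ast)$] If a Baire name $a'$ over $\kappa\cup E$ is forced to be infinite, then there is $b\in J$ such that $a'\cap b$ is forced to be infinite.
\end{enumerate}

Take a chain of models $\langle M_{i}\mid i<\omega_{1}\rangle$ such that $M_{0}$ has $J$, $\langle e_{A}\mid A\in\mathcal{K}\rangle$ and $\langle N_{\xi}\mid\xi<\omega_{1}\rangle$ as elements. Choose $\delta$ with $M_{\delta}\cap\omega_{1}=\delta$, and let $J_{0}=J\cap M_{\delta}$. By elementarity, $J_{0}\subseteq\mathcal{L}_{\delta}$ and $N_{\delta}\subseteq M_{\delta}$. Also, $\delta$ is an indecomposable limit ordinal, so it is not the union of finitely many sets of order type less than $\delta$.

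Let $a\in\mathcal{L}_{\delta}$ be forced to be infinite, and write it as in (\ref{eq name}). Find $i_{0}<\delta$ such that a code for $\Phi$ and all the sets $T_{A_{k}}$ belong to $M_{i_{0}}$. By Proposition \ref{Prop trace}, there is $i<\delta$ outside $i_{0}\cup S(A_{1})\cup\dots\cup S(A_{m})$. Put $M=M_{i+1}$. Each $B_{k}=A_{k}\cap M$ is then in $\mathcal{K}\cap M$.

Let $C_{1},\dots,C_{l}$ be the atoms of the algebra of subsets of $\bigcup_{k}A_{k}$ generated by the sets $A_{k}$ and $B_{k}$. They belong to $\mathcal{K}$. Call $C_{j}$ \emph{inner} if it is contained in some $B_{k}$, and \emph{outer} otherwise. Inner atoms are elements of $M$ by (\ref{eq down}), and outer atoms are disjoint from $M$. Let $\pi$ be the involution of $\kappa\cup E$ that exchanges $\xi$ with $(j,e_{C_{j}}(\xi))$ whenever $C_{j}$ is outer and $\xi\in C_{j}$, and fixes all other points.

\begin{claim}
$a^{\pi}\in M$.
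\end{claim}

If $C_{j}\subseteq A_{k}$, then the function $t_{kj}=e_{A_{k}}\circ e_{C_{j}}^{-1}$ is in $T_{A_{k}}$, hence in $M$. So is its domain $R_{j}=e_{C_{j}}[C_{j}]$. We have
\[
g_{A_{k}}=\bigcup\{t_{kj}[g_{C_{j}}]\mid C_{j}\subseteq A_{k}\}.
\]
Thus $a(g)=\Psi(g_{C_{1}},\dots,g_{C_{l}})$ for a Borel function $\Psi\in M$. It follows that $a^{\pi}(g)=\Psi(y_{1},\dots,y_{l})$, where $y_{j}=g_{C_{j}}$ if $C_{j}$ is inner, and $y_{j}=\{n\in R_{j}\mid(j,n)\in g\}$ if $C_{j}$ is outer. This definition uses finitely many parameters, all of them in $M$, which proves the claim.

The name $a^{\pi}$ is forced to be infinite. By $(\ast)$ and elementarity, there is $b\in J\cap M\subseteq J_{0}$ such that $a^{\pi}\cap b$ is forced to be infinite. Now $b$ has a support contained in $M\cap\kappa$, where $\pi$ is the identity. Hence $(a\cap b)^{\pi}=a^{\pi}\cap b$, and so $a\cap b$ is forced to be infinite.
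\end{proof}

\begin{theorem}
[\CH]If there is a cofinal Kurepa family on $\kappa$, then $\mathbb{P}(\kappa)$ forces that some ultrafilter meets every $\mathbb{P}$-indestructible \textsf{P}-ideal. \label{Thm indestructible}
\end{theorem}

\begin{proof}
Every such ideal of the extension has a name that is outright forced to be a $\mathbb{P}$-indestructible \textsf{P}-ideal, since we may mix any given name with a name for $\Pow(\omega)$. For each set $J$ arising from such a name as in Proposition \ref{Prop level}, fix $\delta(J)$ and $J_{0}$ as provided there. Choose $b_{J}\in J$ that is forced to be a pseudounion of the values of the names in $J_{0}$. It is enough to show that the values of the names $b_{J}$ are forced to form a centered family.

Take $J^{0},\dots,J^{n}$, listed so that $\delta(J^{0})\leq\dots\leq\delta(J^{n})$. We choose $b_{k}\in J_{0}^{k}$ recursively so that $b_{0}\cap\dots\cap b_{k}$ is forced to be infinite. At step $k$, the name $b_{0}\cap\dots\cap b_{k-1}$ (the constant $\omega$ if $k=0$) is in $\mathcal{L}_{\delta(J^{k})}$, so Proposition \ref{Prop level} supplies $b_{k}$. As $b_{k}\subseteq^{\ast}b_{J^{k}}$ is forced for each $k$, the name $b_{J^{0}}\cap\dots\cap b_{J^{n}}$ is forced to be infinite.
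\end{proof}

\begin{proof}[Proof of Theorem \ref{Main positive}]
The first assertion follows from Theorem \ref{Thm indestructible} and Lemma \ref{Lem Cohen indestructible}. If \CH\ holds and $0^{\sharp}$ does not exist, Jensen's covering theorem (see \cite{Jech}) gives $\square_{\lambda}$ and $\lambda^{\aleph_{0}}=\lambda^{+}$ for all singular $\lambda$ of countable cofinality. So Theorem \ref{Thm Todorcevic} applies.
\end{proof}

Dow and Guzm\'{a}n also proved that some ultrafilter meets every increasing tower after adding fewer than $\aleph_{\omega}$ random reals to a model of \CH. This extends in the same way.

\begin{corollary}
[\CH]If there is a cofinal Kurepa family on $\kappa$, then $\mathbb{B}(\kappa)$ forces that some ultrafilter meets every increasing tower. \label{Cor towers}
\end{corollary}

\begin{proof}
By Theorem \ref{Thm KvMM}, we may assume $\kappa\geq\omega_{2}$. By a theorem of Kunen (see \cite[Section 4]{DG} and \cite{BC}), the extension has no strictly $\subseteq^{\ast}$-increasing sequence of length $\omega_{2}$. So it suffices to show that increasing towers of length $\omega_{1}$ generate $\mathbb{B}$-indestructible ideals.

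Let $p$ force that $\langle a_{\alpha}\mid\alpha<\omega_{1}\rangle$ is an increasing tower. Suppose that some $q\leq p$ in $\mathbb{B}(\kappa\cup E)$ forces a Baire name $x$ to be infinite and almost disjoint from every $a_{\alpha}$. All these conditions and names together involve at most $\omega_{1}$ coordinates. Exchange $E$ with a countable set of unused coordinates in $\kappa$. This fixes $p$ and each $a_{\alpha}$, and turns $q$ and $x$ into a condition and a name over $\kappa$, contradicting the choice of $p$.
\end{proof}

\section{On a partition property of $\aleph_{\omega}$ \label{Sec partition}}

We turn to Theorem \ref{Main negative}. The following property of the ground model will produce a cover in its Cohen extensions.

\begin{definition}
For an infinite cardinal $\mu$, $\Part(\mu)$ is the following statement. For every $c:([\mu]^{2})^{\omega}\longrightarrow\omega_{1}$ there are $i<\omega_{1}$ and finite sets $F_{n}\subseteq\mu$ $(n\in\omega)$ such that, for every sequence of functions $x_{n}:F_{n}\longrightarrow2^{n^{2}}$, there is $f\in([\mu]^{2})^{\omega}$ satisfying:

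\begin{enumerate}
\item $c(f)=i$.

\item For almost all $n$, $f(n)\subseteq F_{n}$ and $x_{n}$ is constant on $f(n)$.
\end{enumerate}
\end{definition}

Here $2^{n^{2}}$ is a natural number. The aim of the section is to force \GCH\ $+\ \Part(\aleph_{\omega})$, and we assume \GCH\ in the ground model. For an infinite cardinal $\lambda$, put
\[
\lambda_{n}=\lambda^{+(2n+1)},\qquad X(\lambda)=\prod_{n\in\omega}[\lambda_{n+1}]^{2}.
\]
Thus $\lambda_{0}=\lambda^{+}$, $\lambda_{n+1}=\lambda_{n}^{++}$ and $\sup_{n}\lambda_{n}=\lambda^{+\omega}$. If $e$ is an injection with domain $\lambda^{+\omega}$ and $f\in X(\lambda)$, then $e\cdot f$ denotes the sequence $\langle e[f(n)]\mid n\in\omega\rangle$.

\begin{definition}
A set $Z\subseteq X(\lambda)$ is \emph{$\lambda$-large} if for every sequence of functions $\chi_{n}:\lambda_{n+1}\longrightarrow\lambda_{n}^{+}$ there is $f\in Z$ such that $\chi_{n}$ is constant on $f(n)$ for all $n$.
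\end{definition}

\begin{lemma}
[\GCH]If $X(\lambda)=\bigcup_{\xi<\lambda^{+}}Z_{\xi}$, then some $Z_{\xi}$ is $\lambda$-large. \label{Lem large}
\end{lemma}

\begin{proof}
Suppose that $\langle\chi_{n}^{\xi}\mid n\in\omega\rangle$ witnesses that $Z_{\xi}$ is not $\lambda$-large, for each $\xi$. The function $\alpha\mapsto\langle\chi_{n}^{\xi}(\alpha)\mid\xi<\lambda^{+}\rangle$ on $\lambda_{n+1}$ has at most $(\lambda_{n}^{+})^{\lambda^{+}}=\lambda_{n}^{+}$ values, so it is constant on some pair $f(n)$. Then $f$ belongs to no $Z_{\xi}$.
\end{proof}

\begin{proposition}
[\GCH]Let $\kappa$ be supercompact. There is an infinite cardinal $\lambda<\kappa$ with the following property. For every $c:X(\kappa)\longrightarrow\kappa$ there are a $\lambda$-large set $Z$ and an injection $e:\lambda^{+\omega}\longrightarrow\kappa^{+\omega}$ such that $\{e\cdot f\mid f\in Z\}$ is a subset of $X(\kappa)$ on which $c$ is constant. \label{Prop reflect}
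\end{proposition}

\begin{proof}
Otherwise, choose a counterexample $c_{\lambda}$ for each infinite cardinal $\lambda<\kappa$. The function $f\mapsto\langle c_{\lambda}(f)\rangle_{\lambda}$ has at most $\kappa^{\kappa}=\kappa^{+}$ values. By Lemma \ref{Lem large}, there is a $\kappa$-large set $Y$ on which every $c_{\lambda}$ is constant.

Let $\mu=\kappa^{+\omega}$, and note that $|Y|\leq\mu^{+}$. Take an elementary embedding $j:V\longrightarrow M$ with critical point $\kappa$ such that $j(\kappa)>\mu^{+}$ and $M$ is closed under $\mu^{+}$-sequences. Then $Y$ and $e=j\upharpoonright\mu$ are in $M$, the cardinals up to $\mu^{+}$ are computed correctly in $M$, and $Y$ is $\kappa$-large there. For $f\in Y$ we have $e\cdot f=j(f)\in j(Y)$. Hence $M$ satisfies: ``there are an infinite cardinal $\lambda<j(\kappa)$, a $\lambda$-large set $Z$ and an injection $e:\lambda^{+\omega}\longrightarrow j(\mu)$ with $e\cdot f\in j(Y)$ for all $f\in Z$''.

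By elementarity, there are an infinite cardinal $\lambda<\kappa$, a $\lambda$-large set $Z$ and an injection $e:\lambda^{+\omega}\longrightarrow\mu$ with $e\cdot f\in Y$ for all $f\in Z$. This contradicts the choice of $c_{\lambda}$.
\end{proof}

Fix $\kappa$ and $\lambda$ as in the proposition, and let $\nu=\lambda^{+\omega}$. We will collapse $\nu$ with a variant of Laver forcing relative to an ultrafilter (compare \cite{JS}). Let $D_{n}=[\lambda_{n+1}]^{<\omega}$, and let $W_{n}$ be an ultrafilter on $D_{n}$ that contains $\{F\in D_{n}\mid\alpha\in F\}$ for each $\alpha<\lambda_{n+1}$. A \emph{node of length} $n$ is an element of $\prod_{k<n}D_{k}$. There are at most $\lambda_{n}$ nodes of length $n$.

\begin{definition}
$\mathbb{L}$ is the set of trees $T$ of nodes that have an element $s$, the \emph{stem}, such that:

\begin{enumerate}
\item Every element of $T$ is comparable with $s$.

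\item If $s\subseteq t\in T$, then $\{F\mid t^{\frown}F\in T\}\in W_{|t|}$.
\end{enumerate}

\noindent The order is inclusion. The union of the stems of the conditions in the generic filter is denoted by $\langle F_{n}\mid n\in\omega\rangle$.
\end{definition}

Two conditions with the same stem are compatible, so $\mathbb{L}$ is $\nu^{+}$-cc. Its size is at most $2^{\nu}=\nu^{+}$. By genericity, each $\alpha<\nu$ lies in almost all $F_{n}$. Hence $\nu$ becomes countable and $\nu^{+}$ becomes $\omega_{1}$. For each cardinal $\rho\geq\nu$ there are at most $(\nu^{+})^{\nu\cdot\rho}=\rho^{+}$ nice names for subsets of $\rho$, so \GCH\ holds in the extension. The forcing has the usual pure decision property:

\begin{lemma}
For every node $s$ and every statement $\varphi$ of the forcing language, some condition with stem $s$ decides $\varphi$. \label{Lem pure}
\end{lemma}

\begin{proof}
Call a node \emph{bad} if it is not the stem of a condition deciding $\varphi$. Suppose that $t^{\frown}F$ is not bad for $W_{|t|}$-many $F$. Then for $W_{|t|}$-many $F$ there are conditions with stem $t^{\frown}F$ that all decide $\varphi$ in the same way. Their union is a condition with stem $t$ that decides $\varphi$. So a bad node $t$ has $W_{|t|}$-many bad immediate successors.

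If $s$ were bad, there would thus be a condition with stem $s$ in which all nodes extending $s$ are bad. No extension of it could decide $\varphi$, which is absurd.
\end{proof}

\begin{proposition}
[\GCH]Let $Z$ be $\lambda$-large. Then $\mathbb{L}$ forces that for every sequence of functions $x_{n}:F_{n}\longrightarrow2^{n^{2}}$ there is $f\in Z$ such that, for almost all $n$, $f(n)\subseteq F_{n}$ and $x_{n}$ is constant on $f(n)$. \label{Prop Laver}
\end{proposition}

\begin{proof}
Extending the functions by the value $0$, we may take a name $\langle\dot{x}_{n}\mid n\in\omega\rangle$ for a sequence of functions $\dot{x}_{n}:\lambda_{n+1}\longrightarrow2^{n^{2}}$. Let $t$ be a node of length $n$ and $\alpha<\lambda_{n+1}$. Finitely many applications of Lemma \ref{Lem pure} give a condition $T(t,\alpha)$ with stem $t$ and a number $v(t,\alpha)$ such that
\[
T(t,\alpha)\Vdash\dot{x}_{n}(\alpha)=v(t,\alpha).
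\]
The function $\alpha\mapsto\langle v(t,\alpha)\mid t$ is a node of length $n\rangle$ has at most $2^{\lambda_{n}}=\lambda_{n}^{+}$ values. Since $Z$ is $\lambda$-large, there is $f\in Z$ such that
\begin{equation}
v(t,\alpha)=v(t,\beta)\quad\text{whenever }|t|=n\text{ and }f(n)=\{\alpha,\beta\}. \label{eq v}
\end{equation}

Let $T$ be any condition and $s$ its stem. Define $T'$ as the set of all $u\in T$ such that, whenever $|s|\leq n<|u|$, we have $f(n)\subseteq u(n)$ and $u\in T(u\upharpoonright n,\alpha)$ for both $\alpha\in f(n)$. This is a tree containing $s$. If $s\subseteq u\in T'$, then the requirement $u^{\frown}F\in T'$ amounts to finitely many restrictions on $F$, each of which holds on a set in $W_{|u|}$. So $T'$ is a condition extending $T$.

If $t\in T'$ has length $n\geq|s|$, then the part of $T'$ comparable with $t$ is contained in $T(t,\alpha)$ for both $\alpha\in f(n)$. By (\ref{eq v}), it forces that $\dot{x}_{n}$ is constant on $f(n)$. Therefore $T'$ forces that, for all $n\geq|s|$, $f(n)\subseteq F_{n}$ and $\dot{x}_{n}$ is constant on $f(n)$.
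\end{proof}

\begin{theorem}
[\GCH]If $\kappa$ is supercompact, then $\mathbb{L}\ast\dot{\mathrm{Col}}(\omega_{1},\kappa)$ forces \GCH\ and $\Part(\aleph_{\omega})$. \label{Thm Part}
\end{theorem}

\begin{proof}
After forcing with $\mathbb{L}$, the cardinal $\kappa$ is still inaccessible and $\mathrm{Col}(\omega_{1},\kappa)$ is a $\sigma$-closed forcing of size $\kappa$. So the iteration has a dense subset $Q$ of size $\kappa$, and it preserves \GCH. In the final model, $\nu^{+}$ is $\omega_{1}$, $\kappa^{+}$ is $\omega_{2}$, and $\mu=\kappa^{+\omega}$ is $\aleph_{\omega}$.

Let $q$ force that $\dot{c}$ is a function from $([\mu]^{2})^{\omega}$ to $\omega_{1}$. For each $f\in X(\kappa)$ of the ground model, choose $q_{f}\in Q$ below $q$ and $i_{f}<\nu^{+}$ such that $q_{f}\Vdash\dot{c}(f)=i_{f}$. There are at most $\kappa$ possible pairs $(q_{f},i_{f})$. By Proposition \ref{Prop reflect}, there are $q'\leq q$, $i<\nu^{+}$, a $\lambda$-large set $Z$ and an injection $e:\nu\longrightarrow\mu$ such that
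\[
q'\Vdash\dot{c}(e\cdot f)=i\quad\text{for every }f\in Z.
\]
We check that $q'$ forces $i$ and the finite sets $e[F_{n}]$ to be as required. Consider a sequence of functions $x_{n}:e[F_{n}]\longrightarrow2^{n^{2}}$ in the final model. By $\sigma$-closure, it belongs to the extension by $\mathbb{L}$. Proposition \ref{Prop Laver}, applied to the functions $x_{n}\circ e\upharpoonright F_{n}$, gives $f\in Z$ such that, for almost all $n$, $(e\cdot f)(n)\subseteq e[F_{n}]$ and $x_{n}$ is constant on $(e\cdot f)(n)$.
\end{proof}

\section{Covering in Cohen extensions \label{Sec negative}}

Let $\mathcal{S}$ be the set of all $\sigma:\omega\longrightarrow[\omega]^{<\omega}$ with $\lim_{n}|\sigma(n)|/n=0$. Put $\sigma\sqsubseteq\tau$ if $\sigma(n)\subseteq\tau(n)$ for almost all $n$. This preorder is $\sigma$-directed. Indeed, given $\sigma_{0},\sigma_{1},\dots$, choose $m_{0}<m_{1}<\dots$ so that $\sum_{i\leq k}|\sigma_{i}(n)|\leq n/(k+1)$ for $n\geq m_{k}$, and let $\sigma(n)=\bigcup_{i\leq k}\sigma_{i}(n)$ for $m_{k}\leq n<m_{k+1}$. In what follows, $\mathcal{S}$ is always computed in the ground model.

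\begin{lemma}
Let $\mathbb{Q}$ be a ccc forcing that keeps the ground model elements of $\omega^{\omega}$ nonmeager, and let $p$ force that $\dot{\mathcal{U}}$ is an elusive ultrafilter. For every name $\dot{h}$ for an element of $\omega^{\omega}$, there is $\sigma\in\mathcal{S}$ such that \label{Lem slalom}
\[
p\Vdash\{n\mid\dot{h}(n)\in\sigma(n)\}\in\dot{\mathcal{U}}.
\]
\end{lemma}

\begin{proof}
In the extension, let $\mathcal{I}$ be the ideal generated by the sets $\{n\mid h(n)\in\sigma(n)\}$ for $\sigma\in\mathcal{S}$. It is a \textsf{P}-ideal by Lemma \ref{Lem ccc}(1). If $A\subseteq\omega$ is infinite, then comeagerly many $y\in\omega^{\omega}$ agree with $h$ at infinitely many points of $A$. One such $y$ is in the ground model, and $n\mapsto\{y(n)\}$ is in $\mathcal{S}$. So $\mathcal{I}$ is tall, and an elusive ultrafilter contains one of its generators. Now use Lemma \ref{Lem ccc}(2).
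\end{proof}

\begin{theorem}
[\CH]Assume $\Part(\mu)$. Let $\mathbb{Q}$ be a ccc forcing that keeps the ground model elements of $\omega^{\omega}$ nonmeager and forces $\mathfrak{c}\geq\mu$. Then $\mathbb{Q}$ forces that $\omega^{\ast}$ is covered by nowhere dense \textsf{P}-sets. \label{Thm cover}
\end{theorem}

\begin{proof}
Suppose that $p$ forces $\dot{\mathcal{U}}$ to be an elusive ultrafilter. Fix names $\dot{r}_{\alpha}$ $(\alpha<\mu)$ for distinct elements of $2^{\omega}$. For $f\in([\mu]^{2})^{\omega}$, let $\dot{h}_{f}$ name the function given by
\[
\dot{h}_{f}(n)=\min\{j\mid\dot{r}_{\alpha}(j)\neq\dot{r}_{\beta}(j)\},\quad\text{where }f(n)=\{\alpha,\beta\}.
\]
Let $\sigma_{f}\in\mathcal{S}$ be given by Lemma \ref{Lem slalom} for $\dot{h}_{f}$. By \CH, $|\mathcal{S}|=\omega_{1}$, so $\Part(\mu)$ applies to the coloring $f\mapsto\sigma_{f}$. We obtain a color $\sigma\in\mathcal{S}$ and finite sets $F_{n}\subseteq\mu$.

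Let $\dot{h}(n)$ name the function $(\alpha,j)\mapsto\dot{r}_{\alpha}(j)$ with domain $F_{n}\times\sigma(n)$. It has finitely many possible values, which we code by natural numbers. By Lemma \ref{Lem slalom}, there are sets $\tau(n)$ of functions from $F_{n}\times\sigma(n)$ to $2$ such that $|\tau(n)|/n\rightarrow0$ and
\[
p\Vdash\{n\mid\dot{h}(n)\in\tau(n)\}\in\dot{\mathcal{U}}.
\]
For $\alpha\in F_{n}$, define
\[
x_{n}(\alpha)=\langle t(\alpha,j)\mid t\in\tau(n),\ j\in\sigma(n)\rangle.
\]
For almost all $n$, the function $x_{n}$ has at most $2^{n^{2}}$ values. Hence there are $f$ and $n_{0}$ such that $\sigma_{f}=\sigma$ and, for all $n\geq n_{0}$, $f(n)\subseteq F_{n}$ and $x_{n}$ is constant on $f(n)$.

Pass to an extension by a generic filter containing $p$. The sets $\{n\mid h_{f}(n)\in\sigma(n)\}$ and $\{n\mid h(n)\in\tau(n)\}$ are both in $\mathcal{U}$, so they have a common element $n\geq n_{0}$. Let $f(n)=\{\alpha,\beta\}$, $j=h_{f}(n)$ and $t=h(n)$. Then $j\in\sigma(n)$, $t\in\tau(n)$ and
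\[
t(\alpha,j)=r_{\alpha}(j)\neq r_{\beta}(j)=t(\beta,j).
\]
So $x_{n}(\alpha)\neq x_{n}(\beta)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main negative}]
If a supercompact cardinal is consistent, then it is consistent with \GCH\ \cite{Menas}. Theorem \ref{Thm Part} then gives a model of \GCH\ $+\ \Part(\aleph_{\omega})$. Over this model, Theorem \ref{Thm cover} applies to $\mathbb{C}(\kappa)$ for every $\kappa\geq\aleph_{\omega}$.
\end{proof}

\section{Covering in random extensions \label{Sec random}}

We make no assumption on the ground model in this section. The argument is in the spirit of Kunen's proof that the random model has no selective ultrafilters \cite{KunenPoints}: sets that are small and independent have finite intersection.

Let $\kappa\geq\omega_{2}$. We view $\mathbb{B}(\kappa)$ as the measure algebra of $\Omega=(2^{\omega})^{\kappa}$, and Baire names as functions on $\Omega$. For a Baire name $b$, let $b_{n}$ be the characteristic function of $\{g\in\Omega\mid n\in b(g)\}$. For $\alpha<\kappa$, let $\mathsf{E}_{\alpha}$ be the operator that integrates a function on $\Omega$ over its $\alpha$-th coordinate. Define
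\[
\Vert b\Vert_{\alpha}=\Big(\sum_{n\in\omega}\int(\mathsf{E}_{\alpha}b_{n})^{2}\Big)^{1/2},\qquad J_{\alpha}=\{b\mid\Vert b\Vert_{\alpha}<\infty\}.
\]
Let $\dot{\mathcal{I}}_{\alpha}$ name the ideal generated by the values of the names in $J_{\alpha}$.

\begin{lemma}
$J_{\alpha}$ is $\sigma$-directed under forced almost inclusion, and $\dot{\mathcal{I}}_{\alpha}$ is forced to be a tall \textsf{P}-ideal. \label{Lem random ideal}
\end{lemma}

\begin{proof}
Minkowski's inequality gives $\Vert\bigcup_{k}b^{k}\Vert_{\alpha}\leq\sum_{k}\Vert b^{k}\Vert_{\alpha}$. Given $b^{k}\in J_{\alpha}$ $(k\in\omega)$, choose $m_{k}\in\omega$ with $\Vert b^{k}\setminus m_{k}\Vert_{\alpha}\leq2^{-k}$. Then $\bigcup_{k}(b^{k}\setminus m_{k})$ is an upper bound in $J_{\alpha}$. By Lemma \ref{Lem ccc}, $\dot{\mathcal{I}}_{\alpha}$ is forced to be a \textsf{P}-ideal.

For tallness, let $a$ be a Baire name that is forced to be infinite. Changing it on a null set, we may assume that $a(g)$ is infinite for all $g$.

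\begin{claim}
For each $k\geq1$ there is a Baire name $d$ with $\Vert d\Vert_{\alpha}\leq2^{1-k}$ such that $d(g)$ is a nonempty subset of $a(g)\setminus k$ for all $g$.
\end{claim}

Let $N=2^{2k}$. For $i<N$, let $u_{i,n}$ be the characteristic function of the set of all $g$ for which $n$ is the $i$-th element of $a(g)\setminus k$. Put $u_{n}=\sum_{i<N}u_{i,n}$. Then $0\leq u_{n}\leq1$ and $\sum_{n}\int u_{n}=N$. For $m\in\omega$, read the digits of $g(\alpha)$ in the interval $[m,m+2k)$ as a number $i_{m}(g)<N$. Let $d^{m}(g)$ be the set whose only member is the $i_{m}(g)$-th element of $a(g)\setminus k$. Thus
\[
d_{n}^{m}=\sum_{i<N}u_{i,n}\cdot1_{\{i_{m}=i\}}.
\]
A Borel subset of $2^{\omega}$ can be approximated in measure by clopen sets, so it is asymptotically independent of the digits in $[m,m+2k)$. Applying this to the sections along the coordinate $\alpha$, we see that $\mathsf{E}_{\alpha}d_{n}^{m}$ converges pointwise to $N^{-1}\mathsf{E}_{\alpha}u_{n}$ as $m\rightarrow\infty$. Also $(\mathsf{E}_{\alpha}d_{n}^{m})^{2}\leq\mathsf{E}_{\alpha}u_{n}$, and $\sum_{n}\int\mathsf{E}_{\alpha}u_{n}=N$. Dominated convergence on $\omega\times\Omega$ yields
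\[
\lim_{m}\Vert d^{m}\Vert_{\alpha}^{2}=\frac{1}{N^{2}}\sum_{n}\int(\mathsf{E}_{\alpha}u_{n})^{2}\leq\frac{1}{N}=2^{-2k}.
\]
So $d=d^{m}$ satisfies the claim when $m$ is large.

The union of the names given by the claim for $k=1,2,\dots$ is in $J_{\alpha}$, and it is forced to be an infinite subset of $a$.
\end{proof}

\begin{lemma}
Let $\alpha\neq\beta$, $a\in J_{\alpha}$ and $b\in J_{\beta}$. If $a$ does not depend on the coordinate $\beta$, and $b$ does not depend on the coordinate $\alpha$, then $a\cap b$ is forced to be finite. \label{Lem independent}
\end{lemma}

\begin{proof}
The function $b_{n}$ does not depend on the coordinate $\alpha$, and $\mathsf{E}_{\alpha}a_{n}$ does not depend on the coordinate $\beta$. By Fubini's theorem,
\[
\int a_{n}b_{n}=\int(\mathsf{E}_{\alpha}a_{n})\,b_{n}=\int(\mathsf{E}_{\alpha}a_{n})(\mathsf{E}_{\beta}b_{n}).
\]
The Cauchy--Schwarz inequality gives $\sum_{n}\int a_{n}b_{n}\leq\Vert a\Vert_{\alpha}\Vert b\Vert_{\beta}<\infty$. So $a(g)\cap b(g)$ is finite almost everywhere.
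\end{proof}

\begin{proof}[Proof of Theorem \ref{Main random}]
By Lemma \ref{Lem random ideal}, it is enough to show that no ultrafilter of the extension meets $\mathcal{I}_{\alpha}$ for all $\alpha<\omega_{2}$. Suppose that $p$ forces $\dot{\mathcal{U}}$ to be such an ultrafilter. By Lemma \ref{Lem ccc}(2), there are $b^{\alpha}\in J_{\alpha}$ with $p\Vdash b^{\alpha}\in\dot{\mathcal{U}}$. Let $S_{\alpha}\subseteq\kappa$ be a countable support of $b^{\alpha}$. Choose $\beta<\omega_{2}$ outside $\omega_{1}\cup\bigcup_{\alpha<\omega_{1}}S_{\alpha}$, and then $\alpha\in\omega_{1}\setminus S_{\beta}$. By Lemma \ref{Lem independent}, $b^{\alpha}\cap b^{\beta}$ is forced to be finite, although $p$ forces it to be in $\dot{\mathcal{U}}$.
\end{proof}

Both occurrences of $\omega_{2}$ in Theorem \ref{Main random} are optimal. Adding $\omega_{1}$ random reals preserves \CH, and $\omega^{\ast}$ is never the union of $\omega_{1}$ nowhere dense sets. Note also that, by Corollary \ref{Cor towers}, in the usual random model some ultrafilter meets all increasing towers, although none meets all tall \textsf{P}-ideals.

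\section{Covering under Martin's Axiom \label{Sec MA}}

Let $\kappa$ be weakly compact, and let $\mathbb{Q}$ be the usual ccc forcing of size $\kappa$ for $\MA+\mathfrak{c}=\kappa$. From \MA\ we only use $\mathfrak{b}=\mathfrak{s}=\mathfrak{c}$. From weak compactness we use that any $\kappa$ subsets of $\kappa$ are all measured by a single uniform $\kappa$-complete filter (see \cite{Kanamori}). The first lemma adapts Prikry's argument that ccc forcing turns a measure into a saturated ideal (see \cite{Jech}).

\begin{lemma}
$\mathbb{Q}$ forces the following. For any subsets $Y_{\xi}$ $(\xi<\kappa)$ of $\kappa$, there is a uniform $\kappa$-complete filter $D$ on $\kappa$ such that there is no uncountable family of $D$-positive sets $Y_{\xi}$ with pairwise $D$-null intersections. \label{Lem saturated}
\end{lemma}

\begin{proof}
In the ground model, let $D_{0}$ be a uniform $\kappa$-complete filter that measures all the sets $Z(p,\xi)=\{\alpha<\kappa\mid p\Vdash\alpha\notin\dot{Y}_{\xi}\}$. By the ccc, the filter $D$ that it generates in the extension is $\kappa$-complete.

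Suppose $p$ forces that the sets $\dot{Y}_{\dot{\xi}_{i}}$ $(i<\omega_{1})$ are $D$-positive and have pairwise $D$-null intersections. By the ccc and completeness, there is $C\in D_{0}$ on which $p$ forces them to be pairwise disjoint. Choose $p_{i}\leq p$ forcing $\dot{\xi}_{i}=\xi_{i}$. Then $Z(p_{i},\xi_{i})\notin D_{0}$, so its complement is in $D_{0}$. Pick $\alpha\in C\setminus\bigcup_{i}Z(p_{i},\xi_{i})$, and $q_{i}\leq p_{i}$ forcing $\alpha\in\dot{Y}_{\xi_{i}}$. The conditions $q_{i}$ form an uncountable antichain, which is impossible.
\end{proof}

From now on we work in the extension by $\mathbb{Q}$.

\begin{proposition}
For every elusive filter $\mathcal{F}$ there is an elusive filter $\mathcal{F}'$ such that each countable subset of $\mathcal{F}'$ has a pseudointersection in $\mathcal{F}$. \label{Prop derivative}
\end{proposition}

\begin{proof}
Write $\Pow(\omega)$ as an increasing union of families $\mathcal{B}_{\alpha}$ $(\alpha<\kappa)$ of size less than $\kappa$. Let $\mathcal{I}_{\alpha}$ be the ideal of all $B\subseteq\omega$ for which there is a nonempty countable set $C$ of ultrafilters such that
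\[
B\subseteq^{\ast}A\quad\text{for every }A\in\mathcal{B}_{\alpha}\cap\textstyle\bigcap C.
\]
This ideal is tall. Indeed, since $|\mathcal{B}_{\alpha}|<\mathfrak{s}$, every infinite set has an infinite subset $B$ that no element of $\mathcal{B}_{\alpha}$ splits, and any one ultrafilter containing $B$ witnesses $B\in\mathcal{I}_{\alpha}$. It is also a \textsf{P}-ideal. If $C_{k}$ witnesses $B_{k}\in\mathcal{I}_{\alpha}$, put $C=\bigcup_{k}C_{k}$. Each $A\in\mathcal{B}_{\alpha}\cap\bigcap C$ almost contains every $B_{k}$. Since $|\mathcal{B}_{\alpha}|<\mathfrak{b}$, there is $h\in\omega^{\omega}$ such that each of these $A$ almost contains $\bigcup_{k}(B_{k}\setminus h(k))$.

Choose $B_{\alpha}\in\mathcal{F}\cap\mathcal{I}_{\alpha}$, with witness $\{\mathcal{U}_{\alpha,i}\mid i\in\omega\}$. For $A\subseteq\omega$, let $Y_{i}(A)=\{\alpha<\kappa\mid A\in\mathcal{U}_{\alpha,i}\}$. Apply Lemma \ref{Lem saturated} to these sets to get $D$, and define the filter
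\[
\mathcal{G}=\{A\subseteq\omega\mid Y_{i}(A)\in D\text{ for all }i\in\omega\}.
\]
Each $Y_{i}$ is a Boolean homomorphism, and $A\notin\mathcal{G}^{\ast}$ exactly when some $Y_{i}(A)$ is $D$-positive. So the algebra $\Pow(\omega)/\mathcal{G}^{\ast}$ is ccc. Moreover, each countable subset $\{A_{k}\mid k\in\omega\}$ of $\mathcal{G}$ has a pseudointersection in $\mathcal{F}$. Namely, take $B_{\alpha}$ for any $\alpha\in\bigcap_{i,k}Y_{i}(A_{k})$ so large that all $A_{k}$ are in $\mathcal{B}_{\alpha}$.

It remains to enlarge $\mathcal{G}$ to an elusive filter. Write $[A]$ for the class of $A$ modulo $\mathcal{G}^{\ast}$. A ccc Boolean algebra has no strictly monotone sequences of length $\omega_{1}$. Hence, for each tall \textsf{P}-ideal $\mathcal{I}$, the $\sigma$-directed set $\{[A]\mid A\in\mathcal{I}\}$ has a largest element $[E_{\mathcal{I}}]$. Since $\mathcal{F}$ meets $\mathcal{I}$, we may take $E_{\mathcal{I}}\in\mathcal{I}\cap\mathcal{F}$. By Lemma \ref{Lem basic}(3), the set of all $[E_{\mathcal{I}}]$ is $\sigma$-directed downwards. So it has a least element $[E]$, with $E\in\mathcal{F}$.

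Let $\mathcal{F}'=\{A\subseteq\omega\mid[E]\leq[A]\}$. It contains every $E_{\mathcal{I}}$. If $A_{k}\in\mathcal{F}'$ for $k\in\omega$, then the sets $A_{k}\cup(\omega\setminus E)$ are in $\mathcal{G}$, so they have a pseudointersection $B\in\mathcal{F}$. Then $B\cap E\in\mathcal{F}$ is a pseudointersection of the $A_{k}$. In particular $\mathcal{F}'\subseteq\mathcal{F}$, so $\mathcal{F}'$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main MA}]
Suppose that $\mathcal{F}_{0}$ is an elusive ultrafilter in the extension by $\mathbb{Q}$. Using Proposition \ref{Prop derivative}, define $\mathcal{F}_{n+1}=\mathcal{F}_{n}'$, and let $\mathcal{F}=\bigcap_{n}\mathcal{F}_{n}$.

The filter $\mathcal{F}$ is elusive: a tall \textsf{P}-ideal has an element in each $\mathcal{F}_{n}$, and any pseudounion of these elements is in $\mathcal{F}$. It is also a \textsf{P}-filter: a countable subset of $\mathcal{F}$ has a pseudointersection in each $\mathcal{F}_{n}$, hence one in $\mathcal{F}$ by Lemma \ref{Lem basic}(1).

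But no \textsf{P}-filter is elusive. If $\mathcal{F}$ has no infinite pseudointersection, then $\mathcal{F}^{\ast}$ is a tall \textsf{P}-ideal disjoint from $\mathcal{F}$. If it has an infinite pseudointersection $X$, then the sets $B$ such that $B\cap X$ has density zero relative to $X$ form a tall \textsf{P}-ideal disjoint from $\mathcal{F}$.
\end{proof}

\section{Open Questions}

Theorems \ref{Main positive} and \ref{Main negative} leave a wide gap in consistency strength.

\begin{problem}
What is the consistency strength of the statement that \CH\ holds and $\mathbb{C}(\aleph_{\omega})$ forces $\omega^{\ast}$ to be covered by nowhere dense \textsf{P}-sets?
\end{problem}

The argument of Section \ref{Sec negative} uses that the ground model reals stay nonmeager, so it does not decide whether the Kurepa family is needed in Corollary \ref{Cor towers}.

\begin{problem}
Does \CH\ imply that, after adding any number of random reals, some ultrafilter meets every increasing tower?
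\end{problem}

In the model for Theorem \ref{Main MA} the continuum is weakly inaccessible. The second half of our last problem is from \cite{DowCozero}, and it is the one question of \cite{DG} that we have not answered.

\begin{problem}
Is it consistent with $\MA+\mathfrak{c}=\omega_{2}$ that $\omega^{\ast}$ is covered by nowhere dense \textsf{P}-sets? Is it consistent with \textsf{PFA}?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BFM}
Bohuslav Balcar, Ryszard Frankiewicz, and Charles Mills.
\newblock More on nowhere dense closed $P$-sets.
\newblock {\em Bull. Acad. Polon. Sci. S\'er. Sci. Math.}, 28:295--299, 1980.

\bibitem{BJ}
Tomek Bartoszy\'nski and Haim Judah.
\newblock {\em Set theory: on the structure of the real line}.
\newblock A K Peters, 1995.

\bibitem{BC}
Piotr Borodulin-Nadzieja and Katarzyna Cegie{\l}ka.
\newblock On measures induced by forcing names for ultrafilters.
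\newblock {\em Topology Appl.}, 323:108278, 2023.

\bibitem{BFV}
J\"org Brendle, Barnab\'as Farkas, and Jonathan Verner.
\newblock Towers in filters, cardinal invariants, and Luzin type families.
\newblock {\em J. Symb. Log.}, 83:1013--1062, 2018.

\bibitem{Brian}
Will Brian.
\newblock The Borel partition spectrum at successors of singular cardinals.
\newblock arXiv:2210.11962, 2022.

\bibitem{BD}
Will Brian and Alan Dow.
\newblock Nontrivial automorphisms of $\mathcal{P}(\omega)/\mathrm{Fin}$ in Cohen models.
\newblock arXiv:2603.07214, 2026.

\bibitem{DowCozero}
Alan Dow.
\newblock Cozero-accessible points.
\newblock {\em Topology Appl.}, 156:2609--2613, 2009.

\bibitem{DowPfilters}
Alan Dow.
\newblock P-filters and Cohen, random, and Laver forcing.
\newblock {\em Topology Appl.}, 281:107200, 2020.

\bibitem{DG}
Alan Dow and Osvaldo Guzm\'an.
\newblock No covering with nowhere dense \textsf{P}-sets in the Cohen model.
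\newblock arXiv:2507.22476, 2025.

\bibitem{EH}
Monroe Eskew and Yair Hayut.
\newblock On the consistency of local and global versions of Chang's Conjecture.
\newblock {\em Trans. Amer. Math. Soc.}, 370:2879--2905, 2018.

\bibitem{FGSS}
Saka\'e Fuchino, Stefan Geschke, Saharon Shelah, and Lajos Soukup.
\newblock On the weak Freese--Nation property of complete Boolean algebras.
\newblock {\em Ann. Pure Appl. Logic}, 110:89--105, 2001.

\bibitem{FS}
Saka\'e Fuchino and Lajos Soukup.
\newblock More set-theory around the weak Freese--Nation property.
\newblock {\em Fund. Math.}, 154:159--176, 1997.

\bibitem{HJS}
Andr\'as Hajnal, Istv\'an Juh\'asz, and Saharon Shelah.
\newblock Splitting strongly almost disjoint families.
\newblock {\em Trans. Amer. Math. Soc.}, 295:369--387, 1986.

\bibitem{JS}
Jaime Ihoda (Haim Judah) and Saharon Shelah.
\newblock $\Delta^{1}_{2}$-sets of reals.
\newblock {\em Ann. Pure Appl. Logic}, 42:207--223, 1989.

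\bibitem{Jech}
Thomas Jech.
\newblock {\em Set theory}.
\newblock Third millennium edition, Springer, 2003.

\bibitem{Kanamori}
Akihiro Kanamori.
\newblock {\em The higher infinite}.
\newblock Second edition, Springer, 2003.

\bibitem{KunenPoints}
Kenneth Kunen.
\newblock Some points in $\beta N$.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 80:385--398, 1976.

\bibitem{KunenCR}
Kenneth Kunen.
\newblock Random and Cohen reals.
\newblock In {\em Handbook of set-theoretic topology}, pages 887--911. North-Holland, 1984.

\bibitem{KvMM}
Kenneth Kunen, Jan van Mill, and Charles~F. Mills.
\newblock On nowhere dense closed $P$-sets.
\newblock {\em Proc. Amer. Math. Soc.}, 78:119--123, 1980.

\bibitem{Menas}
Telis~K. Menas.
\newblock Consistency results concerning supercompactness.
\newblock {\em Trans. Amer. Math. Soc.}, 223:61--91, 1976.

\bibitem{Walks}
Stevo Todorcevic.
\newblock {\em Walks on ordinals and their characteristics}, volume 263 of {\em Progress in Mathematics}.
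\newblock Birkh\"auser, 2007.

\bibitem{Zhu}
Jian-Ping Zhu.
\newblock A remark on nowhere dense closed $P$-sets.
\newblock {\em RIMS K\^oky\^uroku}, 823:91--100, 1993.

\end{thebibliography}

\end{document}
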